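\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem*{theorem*}{Theorem}
\newtheorem*{claim*}{Claim}
\newtheorem{theoremalph}{Theorem}
\renewcommand{\thetheoremalph}{\Alph{theoremalph}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cN}{\mathcal N}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\sing}{\operatorname{Sing}}
\newcommand{\topo}{\operatorname{top}}
\newcommand{\Id}{\operatorname{Id}}

\begin{document}

\title{A short proof of the intermediate entropy property\\ for star vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Li, Shi, Wang and Wang that, for a $C^1$ star vector field $X$, each number in $[0,h_{\topo}(X))$ is the entropy of an ergodic measure. The proof uses a measurable choice of the size of flow boxes, one contraction, and a path of Bernoulli measures. It also gives the lower semi-continuity of topological entropy at star vector fields.
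\end{abstract}

\section{Introduction}

By the variational principle, the topological entropy of a system is the supremum of the entropies of its ergodic measures. The principle does not say which smaller values occur. On surfaces, the answer comes from the following theorem of Katok.

\begin{theorem*}[\cite{K}]
The topological entropy of a $C^{1+\alpha}$ diffeomorphism of a closed surface, when positive, is the supremum of the entropies of its horseshoes.
\end{theorem*}

It follows that such a diffeomorphism has the \emph{intermediate entropy property}: its ergodic measures take every entropy in $[0,h_{\topo})$. Katok conjectured the same for smooth systems in any dimension. Lin and Tian \cite{LT} have recently given counterexamples, so some hypothesis on the dynamics is needed.

Let $M$ be a closed Riemannian manifold, and let $\mathcal X^1(M)$ be the space of $C^1$ vector fields on $M$ with the $C^1$ topology. We write $\phi_t$ for the flow of $X$ and $\phi^Y_t$ for the flow of another field $Y$. The entropies of a vector field are those of its time-one map. A field $X$ is \emph{star} if the singularities and periodic orbits of all fields near $X$ are hyperbolic. We denote the set of star vector fields by $\mathcal X^*(M)$. Those without singularities satisfy Axiom A \cite{GW}. Those with singularities need not: they include the geometric Lorenz flows and the multisingular hyperbolic flows of \cite{BL}.

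We give a new proof of the two theorems of Li, Shi, Wang and Wang \cite{LSWW}.

\begin{theoremalph}\label{A}
If $X\in\mathcal X^*(M)$ and $0\le h<h_{\topo}(X)$, then $X$ has an ergodic measure of entropy $h$.
\end{theoremalph}

\begin{theoremalph}\label{B}
If $X\in\mathcal X^*(M)$, then $\liminf_{Y\to X}h_{\topo}(Y)\ge h_{\topo}(X)$ in the $C^1$ topology.
\end{theoremalph}

The proof in \cite{LSWW} has two halves. The first builds hyperbolic horseshoes from Liao's invariant manifolds, whose size is proportional to the flow speed. The second treats suspension flows by higher block codes, step roof functions and paths of Markov measures. Arbieto, Oprocha and Rego \cite{AOR} draw on \cite{LSWW} and add further symbolic constructions to obtain strictly ergodic subsystems of each intermediate entropy. General codings of singular flows are now available \cite{LL,BCLLY}, but they require more than $C^1$ regularity.

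The argument below needs no invariant manifolds, cone fields or Markov measures, and it quotes no shadowing lemma. It rests on three observations.
\begin{enumerate}
\item One measurable function $\rho\le|X|$ handles both the singularities and the non-uniformity of the hyperbolicity. When the cross section at $x$ is scaled by $\rho(x)$, the Poincar\'e maps become uniformly small perturbations of uniformly hyperbolic linear maps.
\item Orbit segments of length $n$ can be glued by a contraction in a norm that sums over $n$ consecutive steps. This norm also bounds the total time error along a segment, independently of $n$.
\item A finite-to-one image of a suspension flow serves as well as a horseshoe. Its roof is almost constant, so Bernoulli measures already give all the entropies we need.
\end{enumerate}
We take two classical results from $C^1$ dynamics, Liao's inequalities and the ergodic closing lemma, both of which also underlie \cite{LSWW}. The other inputs are standard entropy formulas.

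Several ideas come from earlier work. Gluing separated returning segments is Katok's method \cite{K}; see \cite{Ge} for $C^1$ diffeomorphisms with a dominated splitting. Lemma~\ref{split} is known, and our proof follows Shi, Gan and Wen \cite{SGW}. Working at the scale of the flow speed is due to Liao, and flow box estimates like \eqref{box} appear in \cite{GY,WW}. The function $\rho$ is a measurable version of the rescaling of quasi-hyperbolic strings by Liao and Gan \cite{Ga}, and is related to the adapted metrics of \cite{Go,ABC}. For shadowing lemmas for singular flows, see \cite{HW,WYZ}.

\subsection{Proof of main theorems}

Let $(\Sigma_k,\sigma)$ be the two-sided full shift on $k$ symbols, and let $r:\Sigma_k\to(0,\infty)$ be continuous. The suspension flow $\sigma^r_t$ translates the second coordinate of
\[
\Sigma_k^r=\{(\omega,s):0\le s\le r(\omega)\}\big/(\omega,r(\omega))\sim(\sigma\omega,0).
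\]
A \emph{coding} for $Y\in\mathcal X^1(M)$ is a continuous map $\Pi:\Sigma_k^r\to M$ with finite fibers such that $\Pi\circ\sigma^r_t=\phi^Y_t\circ\Pi$. It need not be injective or surjective. The theorems follow from two propositions, proved in Sections~\ref{S2} and~\ref{S3}.

\begin{proposition}\label{P1}
Let $X\in\mathcal X^*(M)$ and $0\le h<h_{\topo}(X)$. Every $Y$ in some $C^1$ neighborhood of $X$ has a coding $\Pi:\Sigma^r_k\to M$ with $\log k>h\cdot\max r$.
\end{proposition}

\begin{proposition}\label{P2}
If $Y\in\mathcal X^1(M)$ has a coding $\Pi:\Sigma^r_k\to M$, then each number in $[0,\log k/\max r]$ is the entropy of an ergodic measure of $Y$.
\end{proposition}

\begin{proof}[Proof of Theorems~\ref{A} and~\ref{B}]
Both are trivial if $h_{\topo}(X)=0$. Otherwise let $0\le h<h_{\topo}(X)$. By the two propositions, every $Y$ near $X$ has an ergodic measure of entropy $h$. The case $Y=X$ is Theorem~\ref{A}. The variational principle gives $h_{\topo}(Y)\ge h$ for all these $Y$, which proves Theorem~\ref{B}.
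\end{proof}

\section{Codings with large entropy for star flows}\label{S2}

In this section we fix $X\in\mathcal X^*(M)$ and prove Proposition~\ref{P1}.

\subsection{Preliminaries of star vector fields}

A point $x$ is \emph{regular} if $X(x)\ne0$. At such a point put $\cN_x=X(x)^\perp$. The \emph{linear Poincar\'e flow} $\psi_t:\cN_x\to\cN_{\phi_t(x)}$ is $D\phi_t$ followed by orthogonal projection. We write $m(A)=\|A^{-1}\|^{-1}$.

\begin{theorem}[Liao \cite{L}; see {\cite[Lemma 2.1]{SGW}}]\label{liao}
There are $\eta,T>0$ and a $C^1$ neighborhood of $X$ with the following property. Let $\gamma$ be a periodic orbit of a field $Y$ in this neighborhood, with period $p\ge T$ and hyperbolic splitting $N^s\oplus N^u$ for $\psi^Y_t$. Then for $y\in\gamma$ and $t\ge T$,
\begin{equation}\label{dom}
\|\psi^Y_t|_{N^s_y}\|\le e^{-2\eta t}\,m(\psi^Y_t|_{N^u_y}),
\end{equation}
and, with $y_i=\phi^Y_{iT}(y)$,
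\begin{equation}\label{per}
\prod_{i=0}^{[p/T]-1}\|\psi^Y_T|_{N^s_{y_i}}\|\le e^{-\eta p},
\qquad
\prod_{i=0}^{[p/T]-1}m(\psi^Y_T|_{N^u_{y_i}})\ge e^{\eta p}.
\end{equation}
\end{theorem}

Replacing $X$ by $TX$ multiplies entropies by $T$ and divides roof functions by $T$, so it does not affect Proposition~\ref{P1}. We therefore assume $T=1$, and put $f=\phi_1$.

\begin{theorem}[Ergodic closing lemma \cite{M,W}; see {\cite[Theorem 5.5]{SGW}}]\label{closing}
Let $\mu$ be an $f$-invariant probability measure. For $\mu$-almost every regular point $x$ there are fields $Y_j\to X$ in $\mathcal X^1(M)$ and periodic points $y_j$ of $Y_j$, with periods $p_j$, such that
\[
\max_{0\le t\le p_j}d\big(\phi_t(x),\phi^{Y_j}_t(y_j)\big)\to0.
\]
\end{theorem}

From now on $\mu$ is an $f$-ergodic measure with $h_\mu(f)>0$.

\begin{lemma}\label{split}
Over an invariant set of regular points of full $\mu$-measure there is a measurable $\psi_1$-invariant splitting $\cN=E\oplus F$, of constant dimensions, such that the bounded functions
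\[
\alpha(x)=\log\|\psi_1|_{E_x}\|,\qquad \beta(x)=\log m(\psi_1|_{F_x})
\]
satisfy $\alpha+2\eta\le\beta$, $\int\alpha\,d\mu\le-\eta$ and $\int\beta\,d\mu\ge\eta$.
\end{lemma}

If $E$ is zero, we let $\alpha$ be a large negative constant. If $F$ is zero, we let $\beta$ be a large positive constant. The inequalities involving the zero bundle are then trivial.

\begin{proof}
Boundedness follows from $\|\psi_{\pm1}\|\le\|Df^{\pm1}\|$. A $\mu$-generic point of $f$ is neither singular nor on a periodic orbit of the flow, since $h_\mu(f)>0$. In particular $\mu(\sing X)=0$. Fix a generic point $x$ to which Theorem~\ref{closing} applies, and let $\gamma_j$ be the orbit of $y_j$. Then $p_j\to\infty$, because a finite limit point of $(p_j)$ would make $x$ periodic or singular. Hence the uniform measures $\nu_j$ on $\{\phi_i^{Y_j}(y_j):0\le i<[p_j]\}$ converge to $\mu$. Passing to a subsequence, we assume that $\dim N^s$ is the same for all $\gamma_j$.

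Consider the accumulation points $(z,E,F)$, with $z$ regular, of sequences $(z_j,N^s_{z_j},N^u_{z_j})$ with $z_j\in\gamma_j$. They form an invariant set, closed over the regular points, and every regular $z\in\supp\mu$ occurs. Each such triple satisfies \eqref{dom} for $\psi_t$ along the whole orbit of $z$. In particular $\cN_z=E\oplus F$.

The pair $(E,F)$ is determined by $z$. Indeed, let $(E',F')$ be another pair with $E'\ne E$. A vector in $E\setminus E'$ has a nonzero $F'$-component, so \eqref{dom} gives $\|\psi_t|_E\|/\|\psi_t|_{E'}\|\to\infty$ as $t\to\infty$. By symmetry the reciprocal also tends to infinity, which is absurd. Reversing time gives $F=F'$. We thus obtain an invariant splitting with closed graph, and $\alpha+2\eta\le\beta$.

Put $\alpha_j=\log\|\psi_1^{Y_j}|_{N^s}\|$ on $\gamma_j$. These functions are uniformly bounded, and $\int\alpha_j\,d\nu_j\le-\eta$ by \eqref{per}. Any weak limit of the measures $(\mathrm{id},\alpha_j)_*\nu_j$ on $M\times\RR$ projects to $\mu$. By the uniqueness just proved, it is carried by the graph of $\alpha$. Therefore $\int\alpha\,d\mu\le-\eta$. The proof for $\beta$ is the same.
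\end{proof}

\subsection{Flow boxes of adapted size}

The next lemma chooses the size of the cross section at each point. The size must be at most the flow speed. Along an orbit, it must grow faster than vectors in $E$ and more slowly than vectors in $F$.

\begin{lemma}\label{radius}
There are an $f$-invariant Borel set $\Omega\subset\supp\mu$ of full measure and a measurable function $\rho$ on $\Omega$ such that
\[
0<\rho\le|X|,\qquad
\alpha+\frac\eta2\le\log\frac{\rho\circ f}{\rho}\le\beta-\frac\eta2 .
\]
\end{lemma}

\begin{proof}
The function $c=\log|X\circ f|-\log|X|$ is bounded, since $X\circ f=Df\cdot X$. Its Birkhoff sums telescope, so by recurrence they are almost surely bounded along a subsequence. Hence $\int c\,d\mu=0$. Put $a=\alpha-c+\eta/2$ and $b=\beta-c-\eta/2$. Then $a\le b$ and $\int a\,d\mu<0<\int b\,d\mu$. By the ergodic theorem, the nonnegative functions
\[
\ell^+(x)=\sup_{n\ge0}\ \sum_{i=0}^{n-1}a(f^ix),\qquad
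\ell^-(x)=\sup_{n\ge0}\ \sum_{i=1}^{n}-b(f^{-i}x)
\]
are finite on an invariant set $\Omega\subset\supp\mu$ of full measure. They satisfy
\[
\ell^+=\max\{0,\,a+\ell^+\circ f\},\qquad
\ell^-\circ f=\max\{0,\,\ell^--b\}.
\]
We claim that $\ell=\max\{\ell^+,\ell^-\}$ satisfies
\[
a+\ell\circ f\le\ell\le b+\ell\circ f.
\]
The left inequality is immediate where $\ell\circ f=\ell^+\circ f$. Elsewhere $\ell\circ f=\ell^-\circ f>0$, so $a+\ell\circ f=a+\ell^--b\le\ell$. The right inequality is immediate where $\ell=\ell^-$. Elsewhere $\ell=\ell^+>0$, so $\ell=a+\ell^+\circ f\le b+\ell\circ f$.

Now take $\rho=|X|e^{-\ell}$, for which $\log(\rho\circ f/\rho)=c+\ell-\ell\circ f$.
\end{proof}

Below, $C$ denotes constants that do not depend on the point $x$. Let $H=\RR^{\dim E}\times\RR^{\dim F}$. We write $v=(v^s,v^u)\in H$ and use the norm $|v|=|v^s|+|v^u|$. For $x\in\Omega$, choose measurably a linear isomorphism $J_x:H\to\cN_x$ whose restrictions to the two factors are $\rho(x)$ times isometries onto $E_x$ and $F_x$.

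The angle between $E$ and $F$ is bounded below. Indeed, unit vectors $w\in E_x$ and $w'\in F_x$ satisfy $\|Df\|\,|w-w'|\ge e^{\beta(x)}(1-e^{-2\eta})$. Thus
\begin{equation}\label{J}
\|J_x\|\le\rho(x)\le|X(x)|,\qquad \|J_x^{-1}\|\le C/\rho(x).
\end{equation}
By Lemma~\ref{radius}, the map $L_x=J_{fx}^{-1}\psi_1J_x$ has the form
\[
L_xv=(A_xv^s,B_xv^u),\qquad \|A_x\|,\ \|B_x^{-1}\|\le\lambda:=e^{-\eta/2}<1 .
\]
For $x,y\in\Omega$, define flow box coordinates, a Poincar\'e map $G_{xy}$ and a time error $\tau_{xy}$ by
\begin{equation}\label{def}
\Theta_x(v,t)=\phi_t(\exp_xJ_xv),\qquad
\big(G_{xy}(v),\tau_{xy}(v)\big)=\Theta_y^{-1}\big(\phi_1(\Theta_x(v,0))\big).
\end{equation}
Here $\Theta_y$ is restricted to the box $Q$ of the next lemma, and the second formula is used only where it makes sense.

\begin{lemma}\label{charts}
There are $\delta_0\in(0,1)$ and $C_0\ge1$ such that the following hold for all $x\in\Omega$.
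\begin{enumerate}
\item The map $\Theta_x$ is a $C^1$ embedding of $Q=\{(v,t):|v|\le\delta_0,\ |t|\le\delta_0\}$.
\item Let $\varepsilon>0$, and let $\delta>0$ be small enough, independently of $x$. For $y=fx$, the map $(G_{xy},\tau_{xy})$ is defined on $\{|v|\le\delta\}$, takes values in $\frac12Q$, vanishes at $0$, and satisfies
\[
\|DG_{xy}-L_x\|\le\varepsilon,\qquad\|D\tau_{xy}\|\le C_0 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For regular $x$, define $\Xi_x:T_xM\to M$ by $\Xi_x(w+tX(x))=\phi_t(\exp_xw)$, where $w\in\cN_x$. Near $0$ put $g_x=\exp_x^{-1}\circ\,\Xi_x$. We first show that
\begin{equation}\label{box}
\sup\big\{\|Dg_x(u)-\Id\|:\ x\text{ regular},\ |u|\le\delta|X(x)|\big\}\to0
\quad\text{as }\delta\to0 .
\end{equation}
For such $u=w+tX(x)$ we have $|w|\le\delta|X(x)|$ and $|t|\le\delta$. On $\cN_x$, the map $Dg_x(u)$ agrees with the derivative of $\exp_x^{-1}\circ\,\phi_t\circ\exp_x$ at $w$. This derivative tends to $\Id$ uniformly, by compactness of $M$.

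In the remaining direction, $Dg_x(u)X(x)=\widehat X_x(g_x(u))$, where $\widehat X_x=(\exp_x^{-1})_*X$. The fields $\widehat X_x$ are uniformly Lipschitz near $0$, and $\widehat X_x(0)=X(x)$. Moreover,
\[
|g_x(u)|\le d(\phi_t(\exp_xw),\phi_t(x))+d(\phi_t(x),x)\le C\delta|X(x)|.
\]
So $|Dg_x(u)X(x)-X(x)|\le C\delta|X(x)|$, and \eqref{box} follows.

Choose $\delta_0$ so that $\|Dg_x-\Id\|\le\frac12$ on the ball of radius $2\delta_0|X(x)|$. Then $g_x$ embeds this ball, and its image contains the ball of radius $\delta_0|X(x)|$. Since $\Theta_x(v,t)=\Xi_x(J_xv+tX(x))$ and $\|J_x\|\le|X(x)|$, item 1 follows.

The ratio $|X(x)|/|X(fx)|$ is bounded. Hence for small $\delta$ the map
\[
\Xi_{fx}^{-1}\circ f\circ\Xi_x=g_{fx}^{-1}\circ(\exp_{fx}^{-1}\circ f\circ\exp_x)\circ g_x
\]
is defined on the ball of radius $\delta|X(x)|$. It fixes $0$, and by \eqref{box} its derivative tends to $Df(x)$ uniformly as $\delta\to0$. Write its value at $w\in\cN_x$ as $P_x(w)+t_x(w)X(fx)$, with $P_x(w)\in\cN_{fx}$. Then $DP_x\to\psi_1|_{\cN_x}$ uniformly, and $\|Dt_x\|\le C/|X(fx)|$. For $y=fx$ we have
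\[
G_{xy}=J_{fx}^{-1}\circ P_x\circ J_x,\qquad \tau_{xy}=t_x\circ J_x .
\]
By \eqref{J} and Lemma~\ref{radius}, $\|J_{fx}^{-1}\|\,\|J_x\|\le C$ and $\|J_x\|\le C|X(fx)|$. This gives both derivative estimates. They show that the values lie in $\frac12Q$ when $\delta$ is small.
\end{proof}

\subsection{Proof of Proposition~\ref{P1}}

By the variational principle, choose an $f$-ergodic measure $\mu$ and a number $h'$ with $h<h'<h_\mu(f)$. We use the notation above for this measure.

\medskip\noindent\textbf{Step 1. The constants.}
Let $B_n(x,\zeta)=\{y:d(f^ix,f^iy)\le\zeta\text{ for }0\le i<n\}$. The Brin--Katok formula \cite{BK} states that
\[
\lim_{\zeta\to0}\liminf_{n\to\infty}-\frac1n\log\mu(B_n(x,\zeta))=h_\mu(f)
\quad\text{for $\mu$-almost every }x.
\]
So there are $\zeta>0$, $n_0\ge2$ and a set $\Omega_0\subset\Omega$ of positive measure such that
\begin{equation}\label{bk}
\mu(B_n(x,\zeta))\le e^{-nh'}\qquad(x\in\Omega_0,\ n\ge n_0).
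\end{equation}
Fix $V>\max|X|$ and $\varepsilon=(1-\lambda)/8$. Take $\delta$ as in Lemma~\ref{charts}, so small that $\theta=3C_0\delta$ satisfies
\[
2\theta\le\delta_0,\qquad 6\theta V\le\zeta .
\]
Put $\kappa=(1-\lambda)\delta/4$.

\medskip\noindent\textbf{Step 2. The orbit segments.}
The map $\Theta_x|_Q$ depends continuously, in the $C^1$ topology, on the point $(x,J_x)$ of the bundle $\operatorname{Hom}(H,TM)$. Choose $z\in\Omega_0$ such that $(z,J_z)$ lies in the support of the image of $\mu|_{\Omega_0}$ in this bundle. Let $P$ be the set of $x\in\Omega_0$ for which $(x,J_x)$ lies in a small neighborhood of $(z,J_z)$. Then $\mu(P)>0$.

By shrinking the neighborhood, we can make all the maps $\Theta_y^{-1}\circ\Theta_{x'}$ with $x',y\in P$ as $C^1$-close to the identity on $\frac12Q$ as we wish. For $x'=fx$ we have
\[
(G_{xy},\tau_{xy})=(\Theta_y^{-1}\circ\Theta_{x'})\circ(G_{xx'},\tau_{xx'}).
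\]
By Lemma~\ref{charts} we may therefore fix $P$ with the following property. Whenever $fx,y\in P$, the map $(G_{xy},\tau_{xy})$ sends $\{|v|\le\delta\}$ into the interior of $Q$, and
\begin{equation}\label{jump}
\|DG_{xy}-L_x\|<2\varepsilon,\qquad \|D\tau_{xy}\|<2C_0,\qquad
|G_{xy}(0)|+|\tau_{xy}(0)|<\kappa .
\end{equation}

For $n\ge n_0$, let $K_n$ be a maximal subset of $P\cap f^{-n}P$ in which no point lies in the ball $B_n(\cdot,\zeta)$ of another. These balls cover $P\cap f^{-n}P$, so \eqref{bk} gives
\[
\mu(P\cap f^{-n}P)\le\#K_n\cdot e^{-nh'}.
\]
The sum of the left sides diverges, by Poincar\'e recurrence and the Borel--Cantelli lemma. Since $h<h'$, we can fix $n\ge n_0$ with
\begin{equation}\label{count}
k:=\#K_n>e^{h(n+1)} .
\end{equation}

Identify $\Sigma_k$ with $K_n^{\ZZ}$. To $\omega\in\Sigma_k$ associate the sequence
\[
x_{jn+l}=f^l(\omega_j)\qquad(j\in\ZZ,\ 0\le l<n).
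\]
Write $G_i,\tau_i$ for the maps attached to the pair $(x_i,x_{i+1})$, and $L_i,A_i,B_i$ for those attached to $x_i$. We have $x_{i+1}=fx_i$ unless $n$ divides $i+1$, and in that case $fx_i,x_{i+1}\in P$. Lemma~\ref{charts} and \eqref{jump} give, for all $i,m\in\ZZ$,
\begin{equation}\label{all}
\|DG_i-L_i\|<2\varepsilon,\qquad\|D\tau_i\|<2C_0,\qquad
\sum_{i=m}^{m+n-1}\big(|G_i(0)|+|\tau_i(0)|\big)<\kappa .
\end{equation}

Only finitely many pairs $(x_i,x_{i+1})$ occur as $\omega$ and $i$ vary. Keep the points $x_i$ and the maps $J_{x_i}$, $L_i$, but replace $\phi$ by $\phi^Y$ in \eqref{def}. The resulting maps depend continuously on $Y$ in the $C^1$ topology. Hence, for every $Y$ in some neighborhood of $X$, the maps $\Theta_{x_i}$ still embed $Q$, the inequalities \eqref{all} still hold, and $\max|Y|<V$. Fix such a field $Y$. From now on $\Theta$, $G$ and $\tau$ refer to $Y$.

\medskip\noindent\textbf{Step 3. Gluing the segments.}
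For a bounded two-sided sequence $a=(a_i)$ of vectors or numbers, put
\[
\|a\|=\sup_{m\in\ZZ}\ \sum_{i=m}^{m+n-1}|a_i| .
\]
This norm is complete and invariant under shifts of the index. For a sequence $v$ in $H$, put $\|v\|_*=\|v^s\|+\|v^u\|$, so that $\sup_i|v_i|\le\|v\|\le\|v\|_*$.

By \eqref{all}, the maps $R_i=G_i-L_i$ are $2\varepsilon$-Lipschitz. On the ball $\{\|v\|_*\le\delta\}$ define
\[
(\Gamma_\omega v)_i=\Big(A_{i-1}v^s_{i-1}+R^s_{i-1}(v_{i-1}),\ \
B_i^{-1}\big(v^u_{i+1}-R^u_i(v_i)\big)\Big).
\]
The fixed points of $\Gamma_\omega$ are exactly the solutions of $v_{i+1}=G_i(v_i)$ in this ball. We have
\[
\|\Gamma_\omega v-\Gamma_\omega v'\|_*\le(\lambda+4\varepsilon)\|v-v'\|_*=\frac{1+\lambda}2\|v-v'\|_*,
\qquad
\|\Gamma_\omega0\|_*\le2\kappa=\frac{1-\lambda}2\,\delta .
\]
So $\Gamma_\omega$ is a contraction of the ball into itself. Let $v=v(\omega)$ be its fixed point.

Uniqueness gives $v_i(\sigma\omega)=v_{i+n}(\omega)$. Each $v_i(\omega)$ is continuous in $\omega$, being the uniform limit as $j\to\infty$ of the locally constant functions $(\Gamma_\omega^j0)_i$. Put $y_i=\Theta_{x_i}(v_i,0)$ and $t_i=\tau_i(v_i)$. By \eqref{def}, \eqref{J} and \eqref{all},
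\[
y_{i+1}=\phi^Y_{1-t_i}(y_i),\qquad d(y_i,x_i)\le\delta V,\qquad
\|(t_i)\|\le\kappa+2C_0\delta\le\theta .
\]
Hence the continuous maps
\[
\pi(\omega)=y_0,\qquad r(\omega)=n-\sum_{i=0}^{n-1}t_i
\]
satisfy $\phi^Y_{r(\omega)}(\pi\omega)=\pi(\sigma\omega)$, together with
\begin{equation}\label{shadow}
|r(\omega)-n|\le\theta,\qquad
d\big(\phi_i^Y(\pi\omega),f^i\omega_0\big)\le2\theta V\quad(0\le i<n).
\end{equation}
Thus $\Pi(\omega,s)=\phi^Y_s(\pi\omega)$ defines a continuous map $\Sigma_k^r\to M$ that intertwines the flows. Since $\theta<1$, \eqref{count} gives $\log k>h\cdot\max r$.

\medskip\noindent\textbf{Step 4. The fibers are finite.}

\begin{claim*}
If $\pi\omega'=\phi^Y_t(\pi\omega)$ and $|t|\le2\theta$, then $t=0$ and $\omega'=\omega$.
\end{claim*}

\begin{proof}[Proof of the claim]
By \eqref{shadow}, $d(f^i\omega_0,f^i\omega_0')\le6\theta V\le\zeta$ for $0\le i<n$. So $\omega_0=\omega'_0$, by the choice of $K_n$. The hypothesis now reads
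\[
\Theta_{\omega_0}(v_0(\omega'),0)=\Theta_{\omega_0}(v_0(\omega),t).
\]
Since $\Theta_{\omega_0}$ is injective on $Q$, we get $t=0$ and $\pi\omega'=\pi\omega$. Any two values of $r$ differ by at most $2\theta$. Therefore the pairs $(\sigma\omega,\sigma\omega')$ and $(\sigma^{-1}\omega,\sigma^{-1}\omega')$ satisfy the hypothesis again. By induction, $\omega_j=\omega'_j$ for all $j\in\ZZ$.
\end{proof}

By the claim, distinct points $(\omega,s)$ and $(\omega',s')$ in one fiber of $\Pi$ satisfy $|s-s'|>2\theta$. As $s,s'\in[0,n+1]$, the fiber is finite. This proves Proposition~\ref{P1}.\qed

\begin{remark*}
Suppose that $Y=X$ and that $\mu$ is supported in a locally maximal compact invariant set $\Lambda$, such as a Lorenz attractor. Then all $x_i$ lie in $\Lambda$. For small $\delta$ the glued orbits stay in an isolating neighborhood of $\Lambda$, and hence in $\Lambda$. So Theorem~\ref{A} also holds for the restriction of a star flow to such a set.
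\end{remark*}

\section{Intermediate entropy property of coded flows}\label{S3}

We use two standard facts. First, let $\nu$ be an ergodic measure of $(\Sigma_k,\sigma)$. The normalized restriction $\tilde\nu$ of $\nu\times\mathrm{Leb}$ to $\Sigma_k^r$ is ergodic for the suspension flow, and Abramov's formula \cite{Ab} gives
\[
h_{\tilde\nu}(\sigma^r_1)=h_\nu(\sigma)\Big/\int r\,d\nu .
\]
Second, a continuous factor map between compact metric systems preserves the entropy of every invariant measure if its fibers are finite. Indeed, by \cite{LW} the loss of entropy is at most the average topological entropy of the fibers.

\begin{proof}[Proof of Proposition~\ref{P2}]
For $s\in[0,1]$, let $\nu_s$ be the Bernoulli measure with probability vector
\[
q(s)=(1-s)(1,0,\dots,0)+s\,(1/k,\dots,1/k).
\]
By the two facts above, $\Pi_*\tilde\nu_s$ is an ergodic measure of $Y$ with entropy
\[
\frac{-\sum_{i}q_i(s)\log q_i(s)}{\int r\,d\nu_s}.
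\]
This is a continuous function of $s$, because $r$ is continuous and $\nu_s$ varies weakly continuously. It vanishes at $s=0$ and is at least $\log k/\max r$ at $s=1$. The intermediate value theorem finishes the proof.
\end{proof}

\end{document}
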